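\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand\norm[1]{\lVert#1\rVert}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\CP{\mathbb{CP}}
\def\U{\operatorname{U}}
\def\SU{\operatorname{SU}}
\def\Spin{\operatorname{Spin}}
\def\Hol{\operatorname{Hol}}
\def\Def{\operatorname{Def}}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}
\def\semi{\mathrm{sf}}

\title{Complete non-compact $\Spin(7)$-manifolds from singular $T^2$-fibrations over quotients of AC Calabi Yau manifolds}
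\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cavalleri constructed complete metrics with holonomy $\Spin(7)$ on principal $T^2$-bundles over asymptotically conical Calabi Yau 3-folds. We extend his existence theorem to $T^2$-fibrations with finite monodromy and singular fibres. The base is a cyclic quotient of the Calabi Yau 3-fold, and the discriminant is smooth and may run out to infinity. Over a divisor the singular fibres are of Kodaira type $I_0^*$, $IV^*$, $III^*$ or $II^*$.

As applications we obtain infinitely many diffeomorphism types of such manifolds, and simply connected $\Spin(7)$-manifolds with volume growth of rate 6 that have no Killing fields. One of the latter is asymptotically $T^2$-fibred conical with monodromy $\Z_3$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

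In \cite{Cav}, Cavalleri builds complete metrics with holonomy $\Spin(7)$ on principal $T^2$-bundles over asymptotically conical (AC) Calabi Yau (CY) 3-folds, following the $G_2$ construction of Foscolo, Haskins and Nordström \cite{FHN}. His metrics are invariant under the torus and have volume growth of rate 6. At infinity they approach a bundle of flat tori over a cone, a geometry that he calls \textit{asymptotically $T^2$-fibred conical} ($AT^2C$). He leaves open the problem of dropping the assumption that the bundle is principal and of allowing singular fibres, which the intended application to F-theory requires. In this paper we do both, for fibrations with finite monodromy over cyclic quotients of AC CY 3-folds.

Write the torus as $E=\C/\Lambda$, so that a principal $E$-bundle $M\to B$ has a Chern class $c\in H^2(B;\Lambda)$. Let $\zeta$ be a primitive $k$th root of unity with $\zeta\Lambda=\Lambda$; thus $k\in\{1,2,3,4,6\}$. Suppose $(B,\omega,\Omega)$ is an AC CY 3-fold. By a \textit{rotation of order $k$} we mean a diffeomorphism $\gamma$ of $M$ with
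$$
\gamma^k=1,\qquad \gamma(p+w)=\gamma(p)+\zeta w\quad(w\in E),
$$
whose induced map on $B$ satisfies $\gamma^*\omega=\omega$ and $\gamma^*\Omega=\zeta^{-1}\Omega$, and is an isometry of the cone in the chart at infinity. Put $\Gamma=\langle\gamma\rangle$. We assume:
\begin{itemize}
\item[(H)] the fixed sets in $B$ of the non-trivial elements of $\Gamma$ have no isolated points, and any two of their components are equal or disjoint.
\end{itemize}
The \textit{discriminant} $\Delta\subset B/\Gamma$ is the image of these fixed sets. The orbifold $M/\Gamma$ is singular over $\Delta$, and we let $X$ be the smooth 8-manifold obtained by resolving its transverse singularities crepantly (section \ref{sec:tubes}). Away from $\Delta$, the map $X\to B/\Gamma$ is a $T^2$-bundle with monodromy $\Z_k$. Over a divisor whose stabilizer has order $2,3,4,6$, its fibre is of Kodaira type $I_0^*,IV^*,III^*,II^*$ respectively. Over a curve in $\Delta$, its fibre is a rational curve with three copies of $\CP^2$ attached.

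Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(B,g_B,\omega,\Omega)$ be an AC CY 3-fold, asymptotic with rate $\nu<0$ to the cone over a smooth Sasaki-Einstein 5-manifold. Let $M\to B$ be a principal $E$-bundle whose Chern class $c$ is nonzero in $H^2(B;\C)$ and satisfies
\begin{equation}\label{eq:top}
c\smile[\omega]=0\in H^4(B;\C).
\end{equation}
Let $\gamma$ be a rotation of order $k$ satisfying {\rm (H)}.

Then $X$ carries torsion-free $\Spin(7)$-structures $\Phi_\eps$, for $\eps\in(0,\eps_0)$, whose metrics $g_\eps$ are complete and have the following properties.
\begin{enumerate}
\item $\Hol(X,g_\eps)=\Spin(7)$ if $\Re c$ and $\Im c$ are linearly independent, and also whenever $\Delta\neq\emptyset$.
\item The volume growth has rate 6. If $\Delta$ is compact, $(X,g_\eps)$ is $AT^2C$ with rate $\max(-1,\nu)$ and monodromy $\Z_k$. In general the same asymptotics hold outside any conical neighbourhood of $\Delta$, while along $\Delta$ the metric approaches a bundle of the Calabi Yau spaces of lemma \ref{thm:model}.
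\item There is a connection $\Theta$ on $M$ such that $g_\eps-g_B-\eps^2|\Theta|^2\to0$ in $C^\infty_{\rm loc}$ away from the singular fibres. As $\eps\to0$, $(X,g_\eps)$ collapses to $B/\Gamma$, with locally bounded curvature away from $\Delta$.
\end{enumerate}
\end{theorem}

For $k=1$ we have $X=M$ and the structures are $T^2$-invariant. This case is theorem 1.1 of \cite{Cav}, except that we do not address analytic dependence on $\eps$. For $k\ge2$ the torus action does not descend to $X$. For $k\le3$, hypothesis (H) says exactly that $M/\Gamma$ has a crepant resolution (lemma \ref{thm:fixed}). In particular it costs nothing for a generic torus $E$.

Complete non-compact $\Spin(7)$ metrics go back to Bryant and Salamon \cite{BS}. Those obtained by collapse in \cite{Fos,Cav} live on principal (orbi)bundles and are invariant under the structure group. The ends with torus fibres considered in \cite{FHN26} are also principal. On the gluing side, Joyce \cite{Joy} resolves compact $\Spin(7)$-orbifolds, Joyce and Karigiannis \cite{JK} resolve compact $G_2$-orbifolds along curved strata, and Majewski \cite{Maj} treats the compact $\Spin(7)$ analogue. These results do not apply here, since our orbifold is collapsing and its singular set is usually non-compact.

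The geometric ingredients are known. The bundle $M$ is one of the non-Kähler complex manifolds of Goldstein and Prokushkin \cite{GP}. Dividing by a rotation of order 2 is Sen's orientifold picture of F-theory \cite{Sen}. The spaces that we glue in along divisors are the isotrivial ALG spaces of Hein \cite{Hei} and of Biquard and Minerbe \cite{BM}.

The proof goes as follows. We first solve the equations on $M/\Gamma$, then resolve over the divisors, and then over the curves. At each stage we write down a closed 4-form that is nearly a $\Spin(7)$-structure, and we correct it by a closed 4-form with prescribed self-dual part. In $L^2$ this linear problem is always solvable, with a universal bound. Exploiting self-duality in this way goes back to \cite{DS} in dimension 4 and to \cite{Joy} in dimension 8.

Two further estimates are needed. First, we differentiate along vector fields that are long in the directions of $\Delta$, as in the theory of conormal regularity \cite{Maz}. Near a divisor the passage from $L^2$ to $C^0$ then costs only $\eps^{-2}$ instead of $\eps^{-4}$, so that a crude gluing suffices. Second, the error decays too slowly along $\Delta$ to be in $L^2$, so we prove a weighted estimate at infinity that is uniform in $\eps$. Its proof separates the modes on the base from the fibrewise harmonic modes along $\Delta$, a splitting familiar from \cite{JK,Maj}.

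We apply the theorem to obtain
\begin{enumerate}
\item simply connected $\Spin(7)$-manifolds with volume growth rate 6 and no Killing fields, among them an $AT^2C$ manifold with monodromy $\Z_3$;
\item infinitely many diffeomorphism types of complete simply connected $\Spin(7)$-manifolds fibred by tori with singular fibres of type $I_0^*$.
\end{enumerate}

\paragraph{Generalizations of theorem \ref{thm:main}}
One would like to treat arbitrary elliptic fibrations, and we do not achieve this. Our fibrations are modelled on isotrivial ones, and fibres of types $I_m$, $I^*_m$ ($m\geq1$), $II$, $III$ and $IV$ are not covered. For $k=4,6$, hypothesis (H) also excludes intersecting fixed components. The extension to Seifert bundles over orbifolds in \cite{Cav} goes in a different direction and is not pursued here.

\paragraph{Organization}
Section \ref{sec:prelim} collects preliminary material, and section \ref{sec:asymptotic} describes the base and the transverse models. In section \ref{sec:fibration} we define $X$ and our norms. Section \ref{sec:equations} contains the linear theory and a perturbation theorem, which we apply in section \ref{sec:closed}. Section \ref{sec:properties} completes the proof of theorem \ref{thm:main}, and section \ref{sec:examples} gives the examples.

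\section{Preliminaries}\label{sec:prelim}

Constants denoted by $C$ never depend on $\eps$. Norms without subscripts are $L^2$ norms, and $D=d+d^*$.

\subsection{$\Spin(7)$ structures}

We use the following facts from \cite[chapter 10]{Joy}. A 4-form on an oriented 8-manifold is \textit{admissible} if it defines a $\Spin(7)$-structure, and the structure is torsion-free if and only if the form is closed. An $\SU(4)$-structure $(\omega,\Omega)$ gives the admissible form $\frac12\omega^2+\Re\Omega$. At an admissible form $\Phi$, the tangent space to the set of admissible forms contains all anti-self-dual forms, and the normal space consists of self-dual forms. The anti-self-dual forms include the real parts of primitive $(1,3)$-forms.

There is a smooth $\mathrm{GL}^+(8)$-equivariant projection $\mathsf P$ from a tubular neighbourhood onto the admissible forms. The \textit{defect}
$$
\Def\Psi=\Psi-\mathsf P\Psi
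$$
is self-dual with respect to $\mathsf P\Psi$. By writing the admissible forms as a graph over their tangent space, we also get a smooth equivariant map $\mathsf Q_\Phi$ from small anti-self-dual forms to self-dual forms. It vanishes to second order at $0$, and
\begin{equation}\label{eq:graph}
\Phi+\xi^-+\mathsf Q_\Phi(\xi^-)\quad\text{is admissible.}
\end{equation}

A proper connected holonomy subgroup of $\Spin(7)$ fixes a nonzero element of $\Lambda^1$ or of $\Lambda^2_7$. This follows from Berger's classification, because $\Lambda^1\oplus\Lambda^2_7$ is the complement of the given parallel spinor in the spin representation.

\subsection{Closed forms with prescribed self-dual part}

\begin{lemma}\label{thm:L2}
On an oriented Riemannian 8-orbifold the following hold.
\begin{enumerate}
\item Every self-dual $f\in L^2$ is the self-dual part of a closed form $\xi$, depending linearly on $f$, with $\norm\xi\le\sqrt2\norm f$.
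\item A closed 4-form whose self-dual part is in $H^s_{\rm loc}$ is itself in $H^s_{\rm loc}$.
\item If $\beta$ is a 3-form with $\beta,(d\beta)^+\in L^2_{\rm loc}$, and $\chi$ is a compactly supported function, then
\begin{equation}\label{eq:cacc}
\norm{\chi\,d\beta}\le\sqrt2\,\norm{\chi(d\beta)^+}+3\,\norm{d\chi\wedge\beta}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, let $\xi_1$ be the orthogonal projection of $f$ onto the closed $L^2$ forms, and put $\xi_2=f-\xi_1$. Then $\xi_2$ is coclosed, and $\xi=\xi_1+\star\xi_2$ works. Part 2 is elliptic regularity, since the symbol of $d$ is injective on anti-self-dual forms. For 3, Stokes' theorem gives $\int d(\chi\beta)\wedge d(\chi\beta)=0$. Hence $\norm{d(\chi\beta)}=\sqrt2\norm{(d(\chi\beta))^+}$, and we expand both sides.
\end{proof}

\subsection{Analysis on cones}

Consider a cone of dimension $m$ over a closed manifold. Let $D$ be possibly twisted by a unitary bundle with connection pulled back from the link. The degrees of the homogeneous solutions of $D\phi=0$ form a discrete subset of $\R$, the \textit{indicial roots}. Separation of variables gives the following facts \cite{LM}.
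\begin{itemize}
\item[(C1)] Suppose $-\delta-m/2$ is not a root and $\eta>0$ is small. A solution of $D\phi=0$ whose $L^2$ norm on $\{e^j\le r\le e^{j+1}\}$ is $O(e^{-\delta j+\eta|j|})$, for all $j\in\Z$, vanishes.
\item[(C2)] For the same $\delta$, $\norm{r^\delta\phi}\le C\norm{r^{\delta+1}D\phi}$ for compactly supported $\phi$.
\item[(C3)] Let $\delta<\delta'$ be two such weights, and suppose $r^\delta\phi$ and $r^{\delta'+1}D\phi$ are in $L^2$ near infinity. Then $\phi$ is a finite sum of homogeneous solutions with degrees in $(-\delta'-m/2,-\delta-m/2)$, plus a remainder in $r^{-\delta'}L^2$.
\end{itemize}

\section{Asymptotic geometries}\label{sec:asymptotic}

From now on the data of theorem \ref{thm:main} are fixed.

\subsection{The base}

Let $r\ge1$ be a smooth $\Gamma$-invariant function on $B$, equal to the cone radius at infinity. We write $T=O(r^a)$ if $|\nabla^jT|\le C_jr^{a-j}$ for all $j$.

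The manifold $B$ has one end and finite fundamental group \cite{CH24}. Hence $H^1_c(B;\R)=0$, and so $H^5(B;\R)=0$. The restricted holonomy of $B$ is $\SU(3)$. Otherwise its universal cover would split off a factor $\C$, and would therefore be flat by curvature decay, which contradicts $c\ne0$.

We need one result of \cite[theorem 6.3]{FHN}, restated in \cite[sections 5.4 and 9]{Cav}. Take a circle bundle over $B$ with $c_1\smile[\omega]=0$, and a connection $\theta_\infty$ that is radially invariant at infinity. Then there is a connection $\theta=\theta_\infty+O(r^{-1})$ whose curvature is primitive of type $(1,1)$. There is also a real primitive 3-form $\varrho=O(r^{-1})$, of type $(2,1)+(1,2)$, with $d\varrho=d\theta\wedge\omega$ and $d{\star}\varrho=0$. (If $B$ is not simply connected, solve on the universal cover and average.)

\begin{lemma}\label{thm:first_order}
There are a $\C$-valued connection form $\Theta$ on $M$, with curvature $F=O(r^{-2})$ primitive of type $(1,1)$, and a primitive $(1,2)$-form $\tau=O(r^{-1})$ on $B$, such that
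$$
d\tau=F\wedge\omega,\qquad\gamma^*\Theta=\zeta\Theta,\qquad\gamma^*\tau=\zeta\tau.
$$
Moreover $\Theta=\Theta_\infty+O(r^{-1})$, with $\Theta_\infty$ equivariant and radially invariant at infinity.
\end{lemma}
\begin{proof}
Split $M$ into two circle bundles and apply the quoted result to each. We have $2\varrho^{1,2}=\varrho\pm i{\star}\varrho$, so $d(2\varrho^{1,2})=d\theta\wedge\omega$. Taking complex linear combinations gives $\Theta$ and $\tau$. Finally apply $\frac1k\sum_j\zeta^{-j}(\gamma^j)^*$ to both.
\end{proof}

Thus $M$ is a complex manifold with holomorphic volume form $\Theta\wedge\Omega$, and $\Gamma$ preserves this form. The \textit{semi-flat} structure on $M$ is
$$
\omega^\semi=\omega+\tfrac{i}{2}\eps^2\,\Theta\wedge\bar\Theta,\qquad
\Phi^\semi=\tfrac12(\omega^\semi)^2+\eps\Re(\Theta\wedge\Omega),\qquad
g^\semi=g_B+\eps^2|\Theta|^2.
$$

\begin{lemma}\label{thm:fixed}
Under {\rm (H)}, let a fixed component have complex codimension $n$ and stabilizer $G$. An element of $G$ that acts on $E$ by $\zeta'$ acts on the normal space by a scalar. Either $n=1$ and this scalar is $\zeta'^{-1}$, or $n=2$, $|G|=3$ and it is $\zeta'$.

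If $k\le3$, then {\rm (H)} holds if and only if $M/\Gamma$ has a crepant resolution.
\end{lemma}
\begin{proof}
By (H), $G$ acts freely on the normal sphere. So the normal eigenvalues of a generator are primitive $|G|$th roots of unity, and their product $\zeta'^{-1}$ is also primitive. For $n=2$ and $|G|\in\{2,3,4,6\}$, this forces $|G|=3$ and both eigenvalues to equal $\zeta'$. The transverse singularities of $M/\Gamma$ are then of type $A_j$ or $\frac13(1,1,1)$, and these have canonical crepant resolutions.

If $k\le3$, the second half of (H) is automatic. An isolated fixed point produces a singularity of type $\frac12(1,1,1,1)$ or $\frac13(1,1,2,2)$. These are terminal and have no crepant resolution.
\end{proof}

\subsection{The transverse models}\label{sec:models}

For $n$ and $G$ as in lemma \ref{thm:fixed}, let $Y_0=(\C^n\times E)/G$. It has coordinates $(y,w)$ and a flat CY structure $(\omega_0,\Omega_0)$. Its singularities are isolated, and we let $Y\to Y_0$ be the crepant resolution, with holomorphic volume form $\Omega_Y$. The space $\C^{3-n}$ has coordinate $x$ and flat structure $(g_x,\omega_x,\Omega_x)$. Let $H$ be the compact group of maps
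$$
(x,y,w)\mapsto(A_1x,A_2y,\zeta^jw+w_0),\qquad \zeta^j\det A_1\det A_2=1,
$$
with $A_1\in\U(3-n)$, $A_2\in\U(n)$, and $w_0$ in the finite group $E^G$. It acts on $Y$ and on $\C^{3-n}\times Y$. We call a tensor \textit{invariant} if it is invariant under $H$ and under translations in $x$. Let $t\geq1$ be a smooth invariant function on $Y$, equal to $|y|$ at infinity. The notation $O(t^a)$ includes derivatives, as above.

We use the Tian--Yau--Hein theorem \cite{TY}, \cite[proposition 4.1]{Hei} in the following special case. Let $\omega_1$ be a Kähler form on $Y$ equal to $\omega_0$ outside a compact set; it satisfies Hein's condition $\mathrm{SOB}(2n)$. Let $f\in C_c^\infty(Y)$, and if $n=1$ assume $\int(e^f-1)\omega_1^2=0$. Then there is a smooth function $v$, bounded in $C^4$, such that $\omega_1+dd^cv$ is Kähler with volume form $e^f$ times that of $\omega_1$.

\begin{lemma}\label{thm:model}
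$Y$ has a complete CY structure $(g_Y,\omega_Y,\Omega_Y)$ with $\omega_Y$ invariant. Off the exceptional set $\omega_Y=\omega_0+dd^cu$, where $u$ is invariant and $du=O(t^{-n})$ at infinity.
\end{lemma}
\begin{proof}
At each singular point, scale down an ALE Kähler metric on the resolution and cut off its potential. After averaging we get an invariant Kähler form $\omega_1=\omega_0+dd^cu_1$, with $u_1$ supported near the exceptional set.

If $n=1$, then $\int(\omega_1^2-\omega_0^2)<0$, because the intersection form on the exceptional curves is negative definite. In that case add $a\,dd^c\varphi(|y|)$ to $\omega_1$, where $\varphi$ is subharmonic, zero near $y=0$, and equal to $\log|y|$ plus a constant at infinity. The integral increases linearly in $a$, so it vanishes for some $a>0$. The quoted theorem now gives a CY form $\omega_Y=\omega_1+dd^cv$.

Lift $v$ to a Euclidean ball of radius comparable to $t$ in the cover $\C^n\times\C$. There it solves the flat Monge--Ampère equation with bounded Hessian. Rescale the ball to unit size. The Evans--Krylov and Schauder estimates then bound all derivatives of the Hessian. Reading the equation as a homogeneous linear equation for $v$, we obtain
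\begin{equation}\label{eq:unwrap}
|\nabla^jv|\le C_jt^{-j}\operatorname{osc}v\qquad(j\ge1),
\end{equation}
where the oscillation is taken over the ball. This is the claimed decay for $n=1$.

For $n=2$ it gives $\Delta v=O(t^{-4})$. The average of $v$ over $E$ is therefore a bounded function on an exterior domain in $\R^4$ with Laplacian $O(t^{-4})$. So it equals a constant $v_\infty$ up to an error at most $Ct^{-1}$. By \eqref{eq:unwrap} with $j=1$ the same holds for $v$, and a second application of \eqref{eq:unwrap} gives $dv=O(t^{-2})$.

Finally, let $v'$ be the difference between $v$ and a translate of $v$ by $H$. If $n=2$, then $v'$ solves a linear elliptic equation and tends to zero, so it vanishes by the maximum principle. If $n=1$, then $v'$ is a bounded solution of a uniformly elliptic equation in divergence form. Testing with logarithmic cutoffs shows that it is constant, and this constant is zero because $H$ is compact.
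\end{proof}

Let $\Phi_Y$ and $\Phi_0$ be the invariant torsion-free $\Spin(7)$-structures on $\C^{3-n}\times Y$ and $\C^{3-n}\times Y_0$. Near each singular point of $Y_0$, compose the blow-down with a radial map that crushes a small ball to the singular point and is the identity outside a larger ball. This gives an equivariant map $q:Y\to Y_0$, equal to the identity outside a compact set, which pulls orbifold forms back to smooth forms. Put $\kappa=\omega_Y-q^*\omega_0$. Let $\xi_a$ be the vector fields on $Y$ given by a basis of the Lie algebra of $H$.

\begin{lemma}\label{thm:primitives}
Off the exceptional set $\kappa=d\alpha$, where $\alpha$ is invariant, $\alpha=O(t^{-n})$ at infinity, and the functions $\alpha(\xi_a)$ extend smoothly to $Y$. There is a smooth invariant 3-form $\beta$, supported where $t$ is bounded, such that
\begin{equation}\label{eq:model_difference}
\Phi_Y-q^*\Phi_0=\kappa\wedge\left(\omega_x+q^*\omega_0+\tfrac12\kappa\right)+d\beta.
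\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the Euler vector field near a singular point. Take
$$
\alpha=d^cu+\tfrac12\left(\iota_{\mathcal E}\omega_0-q^*\iota_{\mathcal E}\omega_0\right).
$$
By invariance, $d(\alpha(\xi_a))=-\iota_{\xi_a}\kappa$. This form is smooth and closed, and the exceptional set does not locally disconnect $Y$, so $\alpha(\xi_a)$ extends. The field $\mathcal E$ lifts smoothly to $Y$. Hence $\Omega_Y-q^*\Omega_0$ is the differential of the smooth compactly supported form $\frac1{n+1}(\iota_{\mathcal E}\Omega_Y-q^*\iota_{\mathcal E}\Omega_0)$. Wedging with $\pm\Omega_x$ and taking real parts gives $\beta$.
\end{proof}

\begin{lemma}\label{thm:model_estimate}
There is a finite dimensional $H$-invariant space $\cH$ of $L^2$ forms on $Y$, annihilated by $D$, such that every compactly supported form $\phi$ satisfies
$$
\inf_{h\in\cH}\norm{t^{-1/2}(\phi-h)}\le C\norm{t^{1/2}D\phi}.
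$$
\end{lemma}
\begin{proof}
Let $D_0$ be the flat operator on the cover $\C^n\times E$ of the end. We first show that, for $\phi$ supported far out,
\begin{equation}\label{eq:flat}
\norm{t^{-1/2}\phi}+\norm{t^{1/2}\nabla\phi}\le C\norm{t^{1/2}D_0\phi}.
\end{equation}
Since $\norm{\nabla\psi}=\norm{D_0\psi}$ for compactly supported $\psi$, it is enough to bound the first term. For the average of $\phi$ over $E$ this is (C2), because the indicial roots on $\R^{2n}$ are integers. For the remaining part, apply the Poincaré inequality of $E$ to $t^{1/2}\phi$ and absorb the lower order term.

By lemma \ref{thm:model}, $|(D-D_0)\phi|\le Ct^{-2}(|\nabla\phi|+t^{-1}|\phi|)$, so \eqref{eq:flat} holds for $D$ as well. Now complete the compactly supported forms on $Y$ in the norm on the left of \eqref{eq:flat}. By interior estimates and Rellich's lemma, $D$ has closed range and a finite dimensional kernel $\cH$ on this space. This proves the inequality.

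It remains to show that each $h\in\cH$ is in $L^2$. The part of $h$ with zero average over $E$ is in $L^2$, because $\nabla h$ is. The average $\bar h$ satisfies $t^{3/2}D_0\bar h\in L^2$. So by (C3) it is an $L^2$ form plus a homogeneous solution $h'$ of degree $-n$ on $\R^{2n}\setminus0$. The distribution $D_0h'$ is supported at the origin and has degree $-n-1$. If it vanishes, then $h'$ is smooth and hence zero. For $n=2$ it must vanish, by homogeneity.

For $n=1$ it is a delta function times a constant $G$-invariant form on $\C^2$. Now $h$ has no components of degree 1 or 3. Indeed, their norms are subharmonic by Bochner's formula, so by the mean value inequality \cite{LS} their squares are bounded by $CR^{-2}\int_{t\le R}|h|^2\le CR^{-1}$ for all large $R$. Hence the constant form has odd degree. But $G$ fixes no nonzero constant form of odd degree on $\C^2$, and so $h'=0$.
\end{proof}

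\section{The resolved fibration}\label{sec:fibration}

\subsection{Tubes around the discriminant}\label{sec:tubes}

Let $\tilde Z\subset B$ be a fixed component, with codimension $n$, stabilizer $G$ and image $Z\subset\Delta$. It is totally geodesic, and it is either compact or conical at infinity. For a small $c_0>0$, the normal exponential map embeds the sets of normal vectors $v$ with $|v|<c_0r$ as disjoint tubes.

The fixed set of $G$ in $M|_{\tilde Z}$ meets each fibre in a coset of $E^G$. It is horizontal, because $G$ multiplies $\Theta$ by non-trivial roots of unity. Take its points as origins, and parallel transport them along the normal geodesics. This gives a fibre coordinate $w$ on the tube, defined up to locally constant changes, in which
$$
\Theta=dw+A,\qquad |A|\le C|v|r^{-2},\qquad|\nabla^jA|\le C_jr^{-1-j}.
$$
In particular the 2-form $\omega^\flat=\omega+\frac i2\eps^2dw\wedge d\bar w$ is well defined and closed on the tube.

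Put $v=\eps y$. The tube in $M/\Gamma$ becomes an open subset of a bundle $N_0\to Z$ with fibre $Y_0$ and structure group $H/G$. The Levi-Civita connection of $B$ induces a connection on this bundle, with curvature components $R^a=O(r^{-2})$. Replacing $Y_0$ by $Y$ gives a bundle $N\to Z$ and a map $q:N\to N_0$.

For $n=0,1,2$, let $X_n$ be obtained from $M/\Gamma$ by making this replacement over all components of codimension at most $n$. Thus $X_0=M/\Gamma$ and $X_2=X$. The diffeomorphism type does not depend on $\eps$, since dilations of $y$ lift to $Y$. Near the unresolved points we always work with $\Gamma$-invariant tensors on $M$.

We pull $r$ back to $X_n$ using $q$. We let $\rho$ be a smooth function equal to $\eps t$ in the resolved tubes and comparable to $r$ elsewhere, with bounded gradient.

An invariant tensor $T$ on $\C^{3-n}\times Y$ defines a tensor $[T]$ on $N$. To define it, identify the horizontal space with $\C^{3-n}$, and identify the vertical space with $TY$ scaled by $\eps$. With this convention $g^N=[g_x+g_Y]$ has fibres $\eps^2g_Y$, and $|[T]|=|T|$. Since the connection on $TZ$ is torsion-free, a form $T$ satisfies
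\begin{equation}\label{eq:d_bracket}
d[T]=\eps^{-1}[dT]\pm\eps\sum_aR^a\wedge[\iota_{\xi_a}T].
\end{equation}
The same notation applies to $N_0$.

Because $\tilde Z$ is totally geodesic, the Jacobi equation shows that the differential of the normal exponential map is parallel transport, up to a relative error $C|v|^2r^{-2}$. Also $\eps|A|\le C\rho^2r^{-2}$. Hence the differences
\begin{equation}\label{eq:taylor}
\Phi^\semi-[\Phi_0],\qquad g^\semi-[g_x+g_0],\qquad\omega^\flat-[\omega_x+\omega_0]
\end{equation}
are $E$-invariant, and their $j$th derivatives are bounded by $C_j\rho^{2-j}r^{-2}$. Here $g_0$ is the flat metric of $Y_0$.

We define a reference metric $\hat g$ on $X_n$. It equals $g^N$ where $\rho\le\sqrt{\eps r}$, it equals $g^\semi$ where $\rho\ge2\sqrt{\eps r}$, and in between we interpolate with a cutoff function of $\rho/\sqrt{\eps r}$. We have $g_Y-g_0=O(t^{-2})$, and $t^{-2}\le\rho^2r^{-2}$ where $\rho\ge\sqrt{\eps r}$. It follows that
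\begin{equation}\label{eq:reference}
|\nabla^j(\hat g-g^N)|\le C_j\rho^{2-j}r^{-2}\ \text{ in the resolved tubes},\qquad|\mathrm{Rm}(\hat g)|\le C\rho^{-2}\ \text{ on }X_n.
\end{equation}
All these estimates are unchanged if the metric, $r$, $\rho$ and $\eps$ are rescaled simultaneously.

\subsection{Blocks and norms}\label{sec:blocks}

We cover $X_n$ by \textit{blocks} of two kinds. Each lies over a ball $U$ with normal coordinates $x_a$. The radius of $U$ is a small fixed multiple of the value $\lambda$ of $r$ at its centre, and bundles over $U$ are trivialized by radial parallel transport. Each block comes with a finite set of vector fields.
\begin{itemize}
\item A \textit{regular block} is $M|_U=U\times E$, where $U\subset B$ and $\rho$ is comparable to $r$ over $U$. Its fields are the $\lambda\partial_{x_a}$ and two fixed generators of $E$.
\item A \textit{singular block} is $U\times\{\rho<c_0\lambda/2\}\subset N$, where $U\subset Z$ and $Z$ is a resolved component. Its fields are the $\lambda\partial_{x_a}$ and a fixed finite set of fields spanning $TY$. Outside a compact subset of $Y$, the latter are taken invariant under $E$ and under dilations of $y$.
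\end{itemize}
We choose the cover with bounded multiplicity, and such that slightly smaller blocks still cover. Each block has a cutoff function $\chi$, equal to 1 on the smaller block, with $|d\chi|\le C/\lambda$.

For a word $I$ in the fields of a block, let $\cL_I$ be the iterated Lie derivative. Let $|T|_s$ be the pointwise maximum of the $|\cL_IT|$ with $|I|\le s$, and put
$$
\norm T_{s,\delta}^2=\sum_{\rm blocks}\lambda^{-2\delta}\sum_{|I|\le s}\int_{\rm block}|\cL_IT|^2.
$$
We write $T=\cO(f)$ if $|T|_s\le C_sf$ for every $s$. By the Leibniz and chain rules, this notation is compatible with products and with smooth equivariant maps such as $\mathsf P$. We record three properties.

\smallskip
(B1) The fields $V$ satisfy $|V|\le C\lambda$, and those tangent to $Y$ are $O(t)$ on $Y$. Hence an invariant tensor $T=O(t^a)$ gives $[T]=\cO(t^a)$. The differences \eqref{eq:taylor} are $\cO(\rho^2/r^2)$, and $\hat g=\cO(1)$. The map $q$ is fixed and is the identity for large $t$, so $q^*$ takes $\cO$-estimates in regular blocks to the same estimates in singular blocks.

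\smallskip
(B2) On an overlap, each field of one block is a sum of terms $fV$, with $V$ a field of the other block and with $f$ and $df\otimes V$ both $\cO(1)$. Indeed, the transition maps have bounded derivatives in $x/\lambda$, and they act on the fibres through $E$ or $H$. So either $|df|\le C/\lambda$, or else $|df|\le C/\rho$ and $|V|\le C\rho$. The norms defined by the two blocks are therefore uniformly equivalent on the overlap. In particular, the smaller blocks define an equivalent norm $\norm\cdot_{s,\delta}$.

\smallskip
(B3) On $X_n$ we have
\begin{equation}\label{eq:sobolev}
|T|_s\le C_s\,\eps^{-1}r^{\delta-3}(r/\rho)^n\,\norm T_{s+5,\delta}\le C_s\,\eps^{-n-1}r^{\delta+n-3}\,\norm T_{s+5,\delta}.
\end{equation}
To see this, take a point near a resolved component of codimension $m\le n$. It has a neighbourhood in some block that is the product of a ball of radius comparable to $r$ in $Z$ and a set in $Y$. That set is either a ball of fixed size, or the product of a ball of radius comparable to $t$ in $\C^m$ and a disc in $E$. The volume of the neighbourhood is comparable to $\eps^2\rho^{2m}r^{6-2m}$.

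Rescale each factor separately to unit size. The fields then become uniformly smooth and span uniformly. The coordinate coframe, normalized to have $\hat g$-length comparable to 1, has Lie derivatives given by uniformly smooth matrices. So the Sobolev inequality on the unit cube, applied to the coefficients of $T$, gives \eqref{eq:sobolev}. Regular blocks are treated in the same way, with $m=0$.

\section{The torsion-free condition near the collapsed limit}\label{sec:equations}

In this section $n\in\{0,1,2\}$ is fixed. For a component $Z$ of $\Delta$, let $D_Z$ be the operator $d+d^*$ of $Z$ twisted by the bundle associated with $\cH$. Call $\delta$ \textit{generic} if it satisfies the hypothesis of (C1) for $D$ on the asymptotic cone of $B$, and for $D_Z$ on the asymptotic cone of every non-compact $Z$. The non-generic weights form a discrete set.

\subsection{A uniform estimate at infinity}

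\begin{proposition}\label{thm:hardy}
Let $\delta$ be generic. There are constants $R$ and $C$ such that, for all small $\eps$, every form $\phi$ on $(X_n,\hat g)$ with compact support in $\{r>R\}$ satisfies
$$
\norm{r^\delta\phi}\le C\norm{r^{\delta+1}D\phi}.
$$
\end{proposition}
\begin{proof}
Suppose not. Then there are $\eps_i$, and forms $\phi_i\neq0$ supported in $\{r>i\}$, with $\norm{r^{\delta+1}D\phi_i}\le i^{-1}\norm{r^\delta\phi_i}$.

\textit{Step 1: choice of a scale.} Fix $\eta$ as in (C1). For a given $i$, let $m_j$ and $e_j$ be the norms of $r^\delta\phi_i$ and $r^{\delta+1}D\phi_i$ on $A_j=\{e^j\le r\le e^{j+1}\}$. Call $j$ \textit{good} if $m_j>0$ and $m_l\le e^{\eta|l-j|}m_j$ for all $l$.

For each $l$, an index $j$ maximizing $e^{-\eta|l-j|}m_j$ is good and has $m_l\le e^{-\eta|l-j|}m_j$. Hence $\sum m_l^2\le C\sum_{\rm good}m_j^2$. On the other hand $\sum_j\sum_le^{-2\eta|l-j|}e_l^2\le C\sum e_l^2$. So some good $j$ satisfies $e_l\le Ci^{-1}e^{\eta|l-j|}m_j$ for all $l$.

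Rescale so that this $A_j$ becomes $A_0$, and normalize $\phi_i$. The rescaled parameter $\eps_i$ tends to zero, the base converges to its cone, and for each $j\in\Z$
\begin{equation}\label{eq:normalized}
\norm{\phi_i}_{A_0}=1,\qquad\norm{\phi_i}_{A_j}\le Ce^{-\delta j+\eta|j|},\qquad\norm{D\phi_i}_{A_j}\to0.
\end{equation}
By the Weitzenböck formula and the curvature bound in \eqref{eq:reference}, $\rho\nabla\phi_i$ is bounded in $L^2(A_j)$. We will show that $\norm{\phi_i}_{A_0}\to0$ along a subsequence, which is a contradiction.

\textit{Step 2: away from the singular fibres.} Work over a compact subset of the cone that misses the resolved components. There $\hat g=g^\semi$ for large $i$, and $\nabla\phi_i$ is bounded in $L^2$. The fibres have size $\eps_i$, so $\phi_i$ differs from its average over $E$ by $O(\eps_i)$ in $L^2$.

Using the coframe $\eps_i\Theta$ and normalizing by the fibre volume, we regard the average as a form on the base with values in $\Lambda^*\R^2$. On such forms, $D$ is the operator of the base up to an algebraic term of size $\eps_i|F|$. By Rellich's lemma, the averages subconverge in $L^2_{\rm loc}$ to a solution of $D\phi=0$ on the cone minus the resolved components.

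This solution satisfies the growth bound in \eqref{eq:normalized}, so it is locally $L^2$ across those components. They have real codimension at least 2, so they can be cut out by functions $\chi$ with $\norm{d\chi}\to0$ locally. Hence $D\phi=0$ on the whole cone, and $\phi=0$ by (C1). Therefore
\begin{equation}\label{eq:bulk}
\norm{\phi_i}_{A_0\cap\{\rho\ge s\}}\to0\qquad\text{for every }s>0.
\end{equation}

\textit{Step 3: the harmonic modes along $Z$.} Let $Z$ be a non-compact resolved component. Put $\psi_i=\chi\phi_i$, where $\chi$ is a cutoff function of $\rho/r$ that is supported in the tube and equals 1 near $Z$. All norms below are taken over compact subsets of the cone of $Z$. Let $D^N$ be the operator of $g^N$. By \eqref{eq:reference} and the bound on $\rho\nabla\phi_i$,
$$
D^N\psi_i=\chi D\phi_i+\rho f_i,
$$
where $f_i$ is supported in the tube and is bounded in $L^2$.

Splitting forms into horizontal and vertical parts gives $D^N=D_{\rm hor}+D_Y+\mathcal R$. Here $D_Y$ is the fibrewise operator, and $\mathcal R$ is the curvature term of \eqref{eq:d_bracket} plus its adjoint, so that $|\mathcal R|\le C\rho$. Let $\Pi$ be the fibrewise orthogonal projection onto $\cH$. Then $\Pi D_Y=0$. Since $\cH$ is $H$-invariant, we also have $\Pi D_{\rm hor}=D_Z\Pi$.

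The space $\cH$ is a fixed finite dimensional subspace of $L^2(Y)$, and $\rho=\eps_it$. So its elements concentrate at $\rho=0$ as $i\to\infty$. In particular $\Pi(\rho f)\to0$ for any sequence $f$ that is bounded in $L^2$ and supported in the tube. It follows that $D_Z\Pi\psi_i\to0$. By elliptic estimates on $Z$, the forms $\Pi\psi_i$ subconverge in $L^2_{\rm loc}$ to a solution on the cone of $Z$. This solution satisfies the growth bound in \eqref{eq:normalized}. By (C1), $\Pi\psi_i\to0$.

\textit{Step 4: no other concentration at $Z$.} In a singular block, $g^N$ differs from the product metric by $O(\rho)$, with bounded first derivatives. The same is true of the two corresponding splittings of the tangent bundle. So the product operator applied to $\psi_i$ is bounded in $L^2$, again by the bound on $\rho\nabla\phi_i$. On a product, the horizontal and vertical parts of $D$ anticommute. After a cutoff in $x$, we conclude that $D_Y\psi_i$ is bounded in $L^2$.

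Apply lemma \ref{thm:model_estimate} on each fibre; its inequality is scale invariant. We obtain forms $h_i$ on $Z$ with values in $\cH$ such that $\norm{\rho^{-1/2}(\psi_i-h_i)}\le C$. Hence
$$
\norm{\psi_i-h_i}_{\{\rho\le s\}}\le Cs^{1/2},
$$
with $C$ independent of $s$. Now write
$$
\norm{h_i}^2=\langle h_i,\Pi\psi_i\rangle+\langle h_i,h_i-\psi_i\rangle.
$$
Split the last term at $\rho=s$, and use $\norm{h_i}_{\{\rho\ge s\}}=o(1)\norm{h_i}$. This gives $\norm{h_i}\le Cs^{1/2}+o(1)$. Thus $\limsup\norm{\phi_i}_{A_0\cap\{\rho\le s\}}\le Cs^{1/2}$. For small $s$, this and \eqref{eq:bulk} contradict $\norm{\phi_i}_{A_0}=1$.
\end{proof}

\subsection{The linearization}

\begin{proposition}\label{thm:linear}
Let $\delta\ge0$ be generic. Let $g=g(\eps)$ be metrics on $X_n$ with $g=\cO(1)$ and $\sup|g-\hat g|\to0$. For small $\eps$, there is a linear map $S$ from $g$-self-dual forms to closed 4-forms such that
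$$
(Sf)^+=f,\qquad\norm{Sf}_{s,\delta}\le C_s\norm f_{s,\delta}\quad\text{for all }s.
$$
\end{proposition}
\begin{proof}
First take $s=0$ and $g=\hat g$. A self-dual form $\phi$ has $|D\phi|=\sqrt2|d\phi|$. By proposition \ref{thm:hardy}, the functional
$$
r^{\delta+1}d\phi\mapsto\int\phi\wedge f,
$$
defined for self-dual $\phi$ with compact support in $\{r>R\}$, is bounded by $C\norm{r^{-\delta}f}$. The Riesz representation theorem gives a 3-form $\beta$, linear in $f$, with
$$
(d\beta)^+=f\ \text{ on }\{r>R\},\qquad\norm{r^{-\delta-1}\beta}\le C\norm{r^{-\delta}f}.
$$
Let $\chi_R$ be a function of $r$ that vanishes for $r\le2R$ and equals 1 for $r\ge3R$. Applying \eqref{eq:cacc} on dyadic annuli gives $\norm{r^{-\delta}d(\chi_R\beta)}\le C\norm{r^{-\delta}f}$.

The remainder $f-(d(\chi_R\beta))^+$ is supported in $\{r\le3R\}$, so its unweighted norm obeys the same bound. Solve for it by lemma \ref{thm:L2}.1. Since $\delta\ge0$, the sum of the two solutions satisfies the weighted estimate.

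For general $g$, apply this solution operator to the $\hat g$-self-dual part of $f$. The result is a right inverse up to an error of norm $O(\sup|g-\hat g|)$, which a Neumann series removes.

Now we bound the derivatives. The form $\xi=Sf$ is locally as regular as $f$, by lemma \ref{thm:L2}.2. Consider a word $I=VJ$ of length $s+1$ in some block. The form $\cL_J\xi$ is closed, so $\cL_I\xi=d(\iota_V\cL_J\xi)$. We have $|V|\,|d\chi|\le C$ for the cutoff function $\chi$ of the block, so \eqref{eq:cacc} gives
\begin{equation}\label{eq:commute}
\norm{\chi\cL_I\xi}\le\sqrt2\,\norm{\chi(\cL_I\xi)^+}+C\norm{\cL_J\xi}_{\rm block}.
\end{equation}
The Hodge star of $g$ is $\cO(1)$, so $|(\cL_I\xi)^+-\cL_If|\le C_s|\xi|_s$. Summing over the blocks and using (B2), we get $\norm\xi_{s+1,\delta}\le C_s(\norm f_{s+1,\delta}+\norm\xi_{s,\delta})$. The claim follows by induction.
\end{proof}

\subsection{The perturbation theorem}

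\begin{theorem}\label{thm:perturb}
Let $\delta\in[0,3-n]$ be generic and let $a>0$. Let $\Psi=\Psi(\eps)$ be smooth closed 4-forms on $X_n$, in the domain of $\mathsf P$. Suppose that $\Psi=\cO(1)$, that the metric $g$ of $\mathsf P\Psi$ satisfies $\sup|g-\hat g|\to0$, and that
$$
\norm{\Def\Psi}_{s,\delta}\le C_s\eps^{n+1+a}\quad\text{for all }s.
$$
Then, for small $\eps$, there is a smooth closed form $\xi$ such that $\Psi+\xi$ is a torsion-free $\Spin(7)$-structure and $\norm\xi_{s,\delta}\le C_s'\eps^{n+1+a}$ for all $s$.
\end{theorem}
\begin{proof}
Put $\Phi=\mathsf P\Psi$, $\psi=\Def\Psi$ and $\mathsf Q=\mathsf Q_\Phi$. By \eqref{eq:graph}, it is enough to find a closed form $\xi$ with
\begin{equation}\label{eq:fixed_point}
\xi^+=-\psi+\mathsf Q(\xi^-).
\end{equation}
Since $\delta\le3-n$, inequality \eqref{eq:sobolev} gives $|T|_s\le C_s\eps^{-n-1}\norm T_{s+5,\delta}$. In a derivative of order at most 12 of $\mathsf Q(\xi^-)$, all factors but one carry at most 6 derivatives. Hence
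$$
\norm{\mathsf Q(\xi_1^-)-\mathsf Q(\xi_2^-)}_{12,\delta}\le C\eps^{-n-1}\left(\norm{\xi_1}_{12,\delta}+\norm{\xi_2}_{12,\delta}\right)\norm{\xi_1-\xi_2}_{12,\delta}
$$
whenever $\eps^{-n-1}\norm{\xi_j}_{12,\delta}$ is small. So $f\mapsto-\psi+\mathsf Q((Sf)^-)$ is a contraction of a ball of radius $C\eps^{n+1+a}$. Its fixed point $f$ gives a solution $\xi=Sf$ of \eqref{eq:fixed_point}.

The form $\xi^-$ is small in $C^0$, and it solves $d(\Phi+\xi^-+\mathsf Q(\xi^-))=0$. This equation has injective symbol, so $\xi$ is smooth.

Suppose now that the bound holds for some $s\ge12$, and let $|I|=s+1$. For small $\eps$, independent of $s$, the derivative of $\mathsf Q$ at $\xi^-$ has norm at most $\frac12$. Differentiating \eqref{eq:fixed_point}, and using that $|\xi|_{s-5}$ is bounded, we find
$$
|(\cL_I\xi)^+|\le\tfrac12|\cL_I\xi|+C_s\left(|\psi|_{s+1}+|\xi|_s\right).
$$
The first term can be absorbed in \eqref{eq:commute}. This gives the bound for $s+1$.
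\end{proof}

\begin{remark}\label{rmk:invariant}
For $n=0$ we work on $M$, and $S$ may be averaged over $E\rtimes\Gamma$. So if $\Psi$ is $E$-invariant, then $\xi$ can be taken $E$-invariant too.
\end{remark}

\section{New closed \texorpdfstring{$\Spin(7)$}{Spin(7)} forms on singular \texorpdfstring{$T^2$}{T2}-fibrations}\label{sec:closed}

\subsection{The solution on the orbifold}

\begin{proposition}\label{thm:stage0}
For small $\eps$, there is a torsion-free $\Spin(7)$-structure $\Phi^{(0)}$ on $M$, invariant under $E$ and $\Gamma$, with $\Phi^{(0)}-\Phi^\semi=\cO(\eps/r)$.
\end{proposition}
\begin{proof}
Since $F\wedge\Omega=0$, lemma \ref{thm:first_order} gives
$$
d\Phi^\semi=\eps^2\Re(iF\wedge\omega\wedge\bar\Theta)=\eps^2\,d\Re(i\tau\wedge\bar\Theta)+\eps^2\Re(i\tau\wedge\bar F).
$$
The form $\Re(i\tau\wedge\bar F)$ is a closed $\Gamma$-invariant 5-form on $B$, and it is $O(r^{-3})$. It is exact because $H^5(B;\R)=0$. Integrating radially on the end and averaging, we can choose a $\Gamma$-invariant primitive $\mu=O(r^{-2})$. Then
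$$
\Psi=\Phi^\semi-\eps^2\Re(i\tau\wedge\bar\Theta)-\eps^2\mu
$$
is closed.

The second term is $\cO(\eps/r)$. It is the real part of a primitive $(1,3)$-form, so it is tangent to the admissible forms at $\Phi^\semi$. Therefore $\Def\Psi=\cO(\eps^2r^{-2})$. The fibres have area comparable to $\eps^2$, so $\norm{\Def\Psi}_{s,\delta}\le C_s\eps^3$ for $\delta>1$.

Apply theorem \ref{thm:perturb} and remark \ref{rmk:invariant} with $n=0$, $a=2$ and a generic $\delta\in(1,2)$. By \eqref{eq:sobolev}, the correction is $\cO(\eps^2r^{\delta-3})$.
\end{proof}

\subsection{Resolving the singular fibres}

Fix $1>b_0>b_1>b_2>\frac12$ such that $\delta_n=3-n-b_n$ is generic for $n=1,2$.

\begin{theorem}\label{thm:stages}
For $n=0,1,2$ and small $\eps$, there is a torsion-free $\Spin(7)$-structure $\Phi^{(n)}$ on $X_n$ with the following properties.
\begin{enumerate}
\item Its metric is $\hat g+\cO((\eps/r)^{b_n})$.
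\item For each fixed $s>0$, we have $\Phi^{(n)}-\Phi^{(0)}=\cO((\eps/r)^{3/2})$ on $\{\rho\ge sr\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The case $n=0$ is proposition \ref{thm:stage0}. Let $n\ge1$ and put $b=b_{n-1}$. Let $Z$ be a component of $\Delta$ of codimension $n$; its tube has not been resolved in $X_{n-1}$. By property 2, proposition \ref{thm:stage0} and \eqref{eq:taylor}, on this tube we have
\begin{equation}\label{eq:phi}
\Phi^{(n-1)}=[\Phi_0]+\phi,\qquad\phi=\cO\left(\rho^2/r^2+(\eps/r)^b\right).
\end{equation}

\textit{The closed form.} Let $\chi$ be a cutoff function of $\rho/r$ that is supported in the tube and equals 1 on a fixed smaller tube. Off the exceptional set, put $\kappa_\eps=d(\eps\chi[\alpha])$. By \eqref{eq:d_bracket},
$$
\kappa_\eps=\chi[\kappa]+\eps\,d\chi\wedge[\alpha]\pm\eps^2\chi\sum_a\alpha(\xi_a)R^a.
$$
By lemma \ref{thm:primitives}, this extends to a smooth closed 2-form on $N$. We have $\kappa=O(t^{-n-1})$, and $t^{-1}$ is comparable to $\eps/r$ where $\chi\ne1$. Hence $\kappa_\eps=[\kappa]+\cO(\eps r^{-1}t^{-n})$. Define
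$$
\Psi=q^*\Phi^{(n-1)}+\kappa_\eps\wedge\left(q^*\omega^\flat+\tfrac12\kappa_\eps\right)+\eps\,d[\beta]
$$
on each such tube, and $\Psi=\Phi^{(n-1)}$ elsewhere. This is a smooth closed form on $X_n$.

Compare it with \eqref{eq:model_difference}, using \eqref{eq:d_bracket}, \eqref{eq:taylor} and the bound $t^{-1}\rho^2/r^2\le C\eps/r$. We find
\begin{equation}\label{eq:Psi}
\Psi=[\Phi_Y]+q^*\phi+\cO(\eps r^{-1}t^{-n}).
\end{equation}
So $\Psi=[\Phi_Y]+\cO((\eps/r)^b)$ where $\rho\le2\sqrt{\eps r}$. In the part of the tube where $\rho\ge\sqrt{\eps r}$, we have $t^{-2}\le\eps/r$, and so $\Psi=\Phi^\semi+\cO((\eps/r)^b)$ there. Thus $\Psi$ is in the domain of $\mathsf P$, and the metric of $\mathsf P\Psi$ is $\hat g+\cO((\eps/r)^b)$.

\textit{The defect.} It vanishes outside the new tubes. Fix a large $t_0$. Where $t\le t_0$, equation \eqref{eq:Psi} gives $\Def\Psi=\cO((\eps/r)^b)$.

Where $t\ge t_0$, the map $q$ is the identity and $\sigma=[\Phi_Y-\Phi_0]$ is $\cO(t^{-n-1})$. Both $\sigma$ and $\phi$ are small there, provided $c_0$ is small. The three forms $[\Phi_0]$, $[\Phi_0]+\sigma$ and $[\Phi_0]+\phi$ are admissible. Therefore
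$$
\Def([\Phi_0]+\sigma+\phi)=\int_0^1\!\!\int_0^1\frac{\partial^2}{\partial s_1\partial s_2}\Def([\Phi_0]+s_1\sigma+s_2\phi)\,ds_1ds_2,
$$
and this is bounded by the product of the bounds for $\sigma$ and $\phi$. In the tube $t\le Cr/\eps$, so $\eps/r\le C(\eps/r)^bt^{b-1}$. Altogether,
$$
\Def\Psi=\cO\left((\eps/r)^bt^{-n-1}+\eps r^{-1}t^{-n}\right)=\cO\left((\eps/r)^b\,t^{-n-1+b}\right).
$$

The space $Y$ has volume growth of rate $2n$ and $b<1$, so $t^{-n-1+b}\in L^2(Y)$. The fibres of $N$ have real dimension $2n+2$. Hence
$$
\norm{\Def\Psi}_{s,\delta_n}^2\le C_s\,\eps^{2n+2+2b}\sum_Z\int_Zr^{-2b-2\delta_n}.
$$
The integrals converge, because $2b+2\delta_n>6-2n=\dim Z$.

\textit{The correction.} Theorem \ref{thm:perturb}, with $a=b$, gives $\Phi^{(n)}=\Psi+\xi$. By \eqref{eq:sobolev}, $\xi=\cO(\eps^br^{-b_n})$ everywhere, which proves 1. On $\{\rho\ge sr\}$, the same inequality gives $\xi=\cO(\eps^{n+b}r^{-n-b_n})$. On that set we also have $\Psi-\Phi^{(n-1)}=\cO((\eps/r)^2)$. This proves 2.
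\end{proof}

We set $\Phi_\eps=\Phi^{(2)}$. This proves the existence part of theorem \ref{thm:main}.

\section{Properties of the new \texorpdfstring{$\Spin(7)$}{Spin(7)} manifolds}\label{sec:properties}

\subsection{Asymptotic behavior and collapse}

By theorem \ref{thm:stages}.1,
$$
g_\eps=\hat g+\cO\left((\eps/r)^{1/2}\right).
$$
So $g_\eps$ is complete, and its volume growth has rate 6. Along $\Delta$ it approaches the bundle metric $g^N$. The fibres of $X\to B/\Gamma$ have diameter $O(\eps)$, and the region where $\hat g\ne g^\semi$ shrinks to $\Delta$. Hence $(X,g_\eps)$ converges to $B/\Gamma$ in the pointed Gromov--Hausdorff sense.

On $\{\rho\ge sr\}$, theorem \ref{thm:stages}.2 and proposition \ref{thm:stage0} give $g_\eps=g^\semi+\cO(\eps/r)$. This proves the $C^\infty_{\rm loc}$ convergence in theorem \ref{thm:main}.3. Let $g_C$ be the cone metric. By lemma \ref{thm:first_order}, on the same set
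$$
g_\eps-g_C-\eps^2|\Theta_\infty|^2=\cO\left(r^{\max(-1,\nu)}\right).
$$
If $\Delta$ is compact, then $\Gamma$ acts freely on the link and this estimate holds on the whole end. It is then the $AT^2C$ condition of \cite{Cav}, for a torus bundle with monodromy $\Z_k$. This proves theorem \ref{thm:main}.2.

Let $B^\circ$ be the complement in $B$ of the fixed sets. Let $K\subset B^\circ$ be a compact connected $\Gamma$-invariant domain onto which $B^\circ$ deformation retracts, obtained by removing thin tubes from a large ball. Over a small open set $U\subset K$, unwrap the fibre, so that $M|_U$ is covered by $U\times\C$ with fibre coordinate $\eps w$.

\begin{lemma}\label{thm:C1}
In these coordinates, $\Phi_\eps$ converges in $C^1$ to the product structure on $U\times\C$.
\end{lemma}
\begin{proof}
This is clear for $\Phi^\semi$. The difference $\Phi^{(0)}-\Phi^\semi$ is $E$-invariant and is $\cO(\eps)$, so it tends to zero in $C^1$. The difference $\Phi_\eps-\Phi^{(0)}$ is $\cO(\eps^{3/2})$, and a derivative in $\eps w$ costs only a factor $\eps^{-1}$.
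\end{proof}

Since $g_\eps$ is Ricci-flat, regularity in harmonic coordinates now bounds its curvature over compact subsets of $B^\circ$. This proves theorem \ref{thm:main}.3.

\subsection{Full holonomy}

\begin{theorem}\label{thm:holonomy}
Suppose that $\Re c$ and $\Im c$ are linearly independent, or that $\Delta\neq\emptyset$. Then the restricted holonomy of $g_\eps$ is $\Spin(7)$ for small $\eps$.
\end{theorem}
\begin{proof}
We first note that restriction from $B$ to $K$ is injective on the span of $\Re c$ and $\Im c$. Indeed, the kernel of $H^2(B)\to H^2(B^\circ)$ is spanned by the classes of the fixed divisors. Each of these is fixed by a non-trivial element of $\Gamma$. So it has no component in the $\zeta^{\pm1}$-eigenspaces of $\gamma^*$, which contain $c$ and $\bar c$.

Let $\mathcal P^1\subset\Lambda^1$ and $\mathcal P^2\subset\Lambda^2_7$ be the parallel subbundles fixed by the restricted holonomy group. We must show that both vanish. Their elements extend to parallel sections on the unwrapped charts. By lemma \ref{thm:C1}, unit sections subconverge as $\eps\to0$ to parallel sections for the product $U\times\C$. The metric $g_B$ is analytic, so its local holonomy is $\SU(3)$. Hence, uniformly on $M|_K$, unit vectors of $\mathcal P^1$ approach the vertical 1-forms, and unit vectors of $\mathcal P^2$ approach the multiples of $\omega^\semi$.

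Suppose $\mathcal P^2\ne0$. Then it has rank one, and over $M|_K$ it has a parallel section close to $\omega^\semi$. This is a closed 2-form with nonzero integral over the fibres. Average it over $E$. Closedness then shows that the coefficient of $\Theta\wedge\bar\Theta$ is a nonzero constant and that $F$ is exact on $K$. This contradicts $c\ne0$, so $\mathcal P^2=0$.

Two independent 1-forms have a wedge product with nonzero $\Lambda^2_7$ component. So $\mathcal P^1$ has rank at most one; suppose it has rank one. By lemma \ref{thm:C1}, over $M|_K$ it has a parallel section $\vartheta$ close to $\eps\Re(a\Theta)$, for some constant $a$ with $|a|=1$. Averaging the closed form $\vartheta$ over $E$ shows that $\Re(a'c)=0$ for some $a'\ne0$. So $\Re c$ and $\Im c$ are dependent, and by hypothesis $\Delta\ne\emptyset$.

Since $\gamma^*c=\zeta c$, this forces $\zeta=-1$. Then $\Delta$ consists of divisors, and $\gamma^*\vartheta=-\vartheta$. Consider the path $(y,w)=(e^{i\theta}y_0,0)$, $0\le\theta\le\pi$, in a fibre of a tube, with $y_0$ chosen so that it lies over $K$. It projects to a loop in $X$ along which the line bundle $\mathcal P^1$ is not orientable. But this loop is homotopic to a loop in the simply connected resolution of $\C^2/\pm1$, so it is contractible in $X$. This is a contradiction.
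\end{proof}

The proof of theorem \ref{thm:main} is now complete.

\subsection{Absence of symmetries}

\begin{proposition}\label{thm:killing}
In the situation of theorem \ref{thm:holonomy}, suppose that $k\ge2$ and that $B$ is simply connected. Suppose also that no nonzero vector field on $B$ preserves both $\omega$ and $\Omega$. Then $g_\eps$ has no nonzero Killing field for small $\eps$.
\end{proposition}
\begin{proof}
Suppose there are nonzero Killing fields for a sequence $\eps\to0$. They preserve $\Phi_\eps$, because the holonomy is full. Lift them to $M|_K$ and normalize them to have mean square 1.

By lemma \ref{thm:C1} and Korn's inequality, they are bounded in $H^1$ on bounded parts of the unwrapped charts. They are periodic under $\eps\Lambda$. So they subconverge in $L^2$ to a nonzero field $(V,v)$ on $K\times\C$. This field is independent of the fibre coordinate and preserves the product structure.

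It follows that $v$ is constant and that $V$ preserves $\omega$ and $\Omega$. Invariance under $\gamma$ gives $v=\zeta v$, so $v=0$. By Nomizu's theorem \cite{Nom}, the Killing field $V$ extends to the simply connected analytic manifold $B$. The extension still preserves $\omega$ and $\Omega$, so it vanishes. This is a contradiction.
\end{proof}

\section{New examples of \texorpdfstring{$\Spin(7)$}{Spin(7)} manifolds}\label{sec:examples}

Rotations can be produced from data on the base.

\begin{lemma}\label{thm:lift}
Let $B$ be simply connected. Let $\gamma$ be an automorphism of $B$ of order $k$, conical at infinity, with $\gamma^*\omega=\omega$ and $\gamma^*\Omega=\zeta^{-1}\Omega$. Suppose that $\gamma$ has a fixed point and satisfies {\rm (H)}. Let $c:H_2(B;\Z)\to\Lambda$ be a surjection with $c\circ\gamma_*=\zeta c$.

Then $\gamma$ lifts to a rotation of the $E$-bundle $M$ with Chern class $c$, and $X$ is simply connected.
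\end{lemma}
\begin{proof}
Choose a connection $\Theta$ whose curvature satisfies $\gamma^*F=\zeta F$. Over a simply connected base, a torus bundle with connection is determined by its curvature. So $\gamma$ has a lift with $\gamma(p+w)=\gamma(p)+\zeta w$ and $\gamma^*\Theta=\zeta\Theta$. Its $k$th power is a constant translation. The lift has a fixed point in the fibre over any fixed point of $B$, so this translation is trivial.

Since $c$ is surjective, $M$ is simply connected. So is $M/\Gamma$, because $\Gamma$ is generated by an element with a fixed point \cite{Arm}. The resolution has simply connected fibres, so it does not change the fundamental group.
\end{proof}

\subsection{$\Spin(7)$ manifolds without Killing fields}

\begin{theorem}
There are complete simply connected manifolds with holonomy $\Spin(7)$, volume growth rate 6 and no Killing fields, of each of the following kinds.
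\begin{enumerate}
\item A $T^2$-fibration over the blowup of $\C^3$ at the origin, with fibres of type $I_0^*$ over the strict transform of the cone on a smooth plane quartic. The quartic and the torus $E$ are arbitrary.
\item A $T^2$-fibration over the same base, with fibres of type $IV^*$ over the strict transform of the cone on a smooth plane cubic.
\item An $AT^2C$ manifold with monodromy $\Z_3$, whose discriminant is a compact elliptic curve.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $S\to\CP^2$ be the double cover branched over the quartic ($k=2$), or the cyclic triple cover branched over the cubic ($k=3$). In the second case take $\Lambda=\Z[\zeta]$. Then $S$ is a del Pezzo surface of degree $k$, and $K_S$ is the pullback of $\cO_{\CP^2}(-1)$.

The surface $S$ has no holomorphic vector fields. It has a Kähler-Einstein metric \cite{Tia}, which is therefore invariant under all automorphisms. The Calabi ansatz \cite{Cal} gives an AC CY structure on $B=K_S$. Its metric is invariant under the deck group and under rotation of the fibres.

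For 1 and 2, let $\gamma$ be the deck transformation of $B\to\cO_{\CP^2}(-1)$ that acts by $\zeta^{-1}$ on the normal bundle of the ramification divisor. This divisor is its fixed set. The total space of $\cO_{\CP^2}(-1)$ is the blowup of $\C^3$ at the origin.

For 3, take $k=3$ and compose the inverse of this deck transformation with multiplication by $\zeta$ on the fibres of $K_S$. The fixed set is then the ramification curve inside the zero section, with eigenvalues $(1,\zeta,\zeta)$.

In all three cases $\gamma^*\Omega=\zeta^{-1}\Omega$, and (H) holds. The quotient of $H_2(S;\Z)$ by its invariant part is a free $\Z[\zeta]$-module, of rank 7 if $k=2$ and of rank 3 if $k=3$. So there is a surjection $c$ as in lemma \ref{thm:lift}. The class $c\smile[\omega]$ lies in the $\zeta$-eigenspace of $H^4(B)=H^4(S)$, on which $\gamma$ acts trivially. Hence \eqref{eq:top} holds, and theorem \ref{thm:main} applies.

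A vector field on $B$ that preserves $\omega$ and $\Omega$ is holomorphic and Killing. It is tangent to $S$, the only compact divisor, and so it vanishes along $S$. Its derivative at a point of $S$ lies in $\mathfrak{su}(3)$ and annihilates $TS$, so it is zero. Thus the field vanishes, and proposition \ref{thm:killing} applies.
\end{proof}

\subsection{Infinitely many diffeomorphism types}

\begin{theorem}
There are infinitely many diffeomorphism types of complete simply connected manifolds with holonomy $\Spin(7)$ and volume growth rate 6 that are fibred by tori with singular fibres of type $I_0^*$.
\end{theorem}
\begin{proof}
For $m\ge2$, let $P$ be the lattice polygon with vertices
$$
\left(i,\ \pm\tfrac12\big(m(m+1)-|i|(|i|+1)\big)\right),\qquad|i|\le m.
$$
Its edges are primitive, so the cone over $P\times\{1\}$ defines an isolated toric Gorenstein singularity. Choose a regular unimodular triangulation of the half $P\cap\{i\ge0\}$, induced by a convex function $\varphi$, and reflect it. The resulting triangulation of $P$ is induced by $\varphi(|i|,j)+L|i|$ for large $L$, so it is regular.

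It defines a simply connected quasi-projective crepant resolution $B$. The reflection induces an involution $\gamma$ of $B$ with $\gamma^*\Omega=-\Omega$. The only cones preserved by the reflection lie in the plane $i=0$. The union of the corresponding orbits is $\C^*\times S'$, for a smooth toric surface $S'$, and $\gamma$ acts on it by inversion on $\C^*$. So the fixed set consists of two disjoint smooth divisors, and (H) holds.

The singularity has a torus-invariant CY cone metric \cite{FOW}. With the volume form fixed, these metrics are unique up to real translations of the complex torus \cite[theorem 2.1]{Ber}. So they form an affine space, on which $\gamma$ has a fixed point. Every Kähler class on $B$ contains a unique AC CY metric asymptotic to this cone \cite{Got,CH13}. We take a rational $\gamma$-invariant class, and its metric is then $\gamma$-invariant by uniqueness.

The space $H^2(B;\R)$ consists of the functions on the lattice points of $P$, modulo affine functions. The space $H_4(B;\R)$ has a basis indexed by the interior lattice points. Let $p$ be the number of lattice points with $i>0$; exactly $2m-1$ of them lie on the boundary. The anti-invariant parts of $H^2(B)$ and $H^4(B)$ then have dimensions $p-1$ and $p-2m+1$.

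So the anti-invariant classes annihilated by $[\omega]$ form a rational subspace of dimension at least $2m-2\ge2$. A primitive sublattice of rank 2 in this subspace gives a surjection $c$ as in lemma \ref{thm:lift} that satisfies \eqref{eq:top}. Theorem \ref{thm:main} applies.

The kernel of $H^2(B;\R)\to H^2(M;\R)$ is spanned by $\Re c$ and $\Im c$, which are anti-invariant. Hence the invariant part of $H^2(B;\R)$ injects into $H^2(M/\Gamma;\R)$. The latter injects into $H^2(X;\R)$, because the resolution has simply connected fibres. Therefore $b_2(X)\ge p\ge2m-1$, which is unbounded.
\end{proof}

\end{document}
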